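\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathtt{Sym}(n)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Entire solutions to the Lagrangian mean curvature equations in arbitrary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we solve the Lagrangian mean curvature equation in $\R^n$, $n\geq3$, with prescribed quadratic behavior at infinity. The phase may be any continuous function with values in $(-\frac{n\pi}2,\frac{n\pi}2)$ that converges at the rate $|x|^{-\beta}$, $\beta>2$, and the asymptotic Hessian may be any matrix with the limiting phase. The viscosity solution is unique if the phase is locally Lipschitz or, more generally, has an Osgood modulus of continuity. Uniqueness can fail for every other modulus. We also obtain existence and asymptotics for all $\beta>0$ and $n\geq 2$. The main tool is a two-point inequality for the phase operator, which also solves the Dirichlet problem on uniformly convex domains for every continuous phase.
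\\[1mm]
\textbf{MSC~(2020):} 35A01;~35J60;~35B40;~35B51;~35D40.
\end{abstract}

\section{Introduction}

This paper concerns entire solutions to the Lagrangian mean curvature equation
\begin{equation}\label{eq}
F(D^2u):=\sum_{i=1}^n\arctan\lambda_i(D^2u)=g(x),
\end{equation}
where $\lambda_i(D^2u)$ are the eigenvalues of the Hessian. The \textit{phase} $g$ is the Lagrangian angle of the graph of $Du$, and a constant phase gives the special Lagrangian equation of Harvey--Lawson \cite{HL82}. The phase is called supercritical, critical or subcritical when $|g|$ is greater than, equal to or less than $\frac{(n-2)\pi}2$. The level sets of $F$ are convex only in the first two cases \cite{Yuan}. We allow $g$ to pass through all three, and by a \textit{solution} we mean a continuous viscosity solution \cite{CIL}.

We look for solutions that approach a given polynomial
\[
Q(x)=\frac12x^TAx+bx+c,\qquad A\in\Sym,\quad b\in\R^n,\quad c\in\R,
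\]
at infinity. For the Monge--Amp\`ere equation this problem was solved by Caffarelli--Li \cite{CL} and Bao--Li--Zhang \cite{BLZ}. For \eqref{eq} with $n\geq3$, Liu--Wang--Bao \cite{LWB} proved existence and uniqueness when $g$ is supercritical, also at infinity, $g-g(\infty)$ decays together with two derivatives at a rate $\beta>2$, and $A$ is a definite matrix with $F(A)=g(\infty)$ and
\[
M(A):=\min_{j,k}\frac{1+\lambda_j^2(A)}{2\lambda_k(A)}\sum_{i=1}^n\frac{\lambda_i(A)}{1+\lambda_i^2(A)}>1.
\]
They showed that $\beta>2$ is needed and left the case $M(A)\leq1$ open. A similar restriction on $A$ appears in the work of Li \cite{Li} on the exterior problem with constant phase. Lei--Li \cite{LL} recently removed it and treated all constant phases.

For a variable phase that is not supercritical, there is an obstacle already on bounded domains. It comes from the \textit{special values}
\[
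\Sigma:=\Big\{\frac{(n-2j)\pi}2~\Big|~j=0,\dots,n\Big\},
\]
which $F$ approaches when all eigenvalues are large in absolute value. Cirant--Payne \cite{CP} proved the comparison principle for continuous phases avoiding $\Sigma$. Harvey--Lawson \cite{HL21} solved the Dirichlet problem for such phases and posed the general case as an open problem. Brustad \cite{Br} showed that comparison can fail for a continuous phase crossing $\Sigma$, and Bhattacharya--Ogden \cite{BO} showed that uniqueness on a ball can fail as well. Critical and supercritical phases of sufficient regularity can be handled by a priori estimates, see \cite{Bh,BMS,CPW,CZZ,Ding}. To our knowledge, neither existence nor uniqueness was known for general phases crossing $\Sigma$, even smooth ones.

We assume that $g\in C^0(\R^n)$ satisfies
\begin{equation}\label{g}
|g|<\frac{n\pi}2\ \text{ in }\R^n,\qquad |g(\infty)|<\frac{n\pi}2,\qquad g(x)=g(\infty)+O(|x|^{-\beta})\ \text{ as }|x|\to\infty.
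\end{equation}
As in \cite{LWB}, $v=O_m(k(|x|))$ means that $v$ is $C^m$ near infinity and $|D^jv|=O(|x|^{-j}k(|x|))$ for $j\leq m$. A \textit{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. It is \textit{Osgood} if $\int_0^1\mathrm dr/\omega(r)=\infty$. For uniqueness we use the following condition.
\begin{enumerate}
\item[(O)] Each point $x_0$ with $g(x_0)\in\Sigma$ has a neighborhood in which $|g(x)-g(y)|\leq\omega(|x-y|)$ for some Osgood modulus $\omega$.
\end{enumerate}
It holds for every locally Lipschitz or log-Lipschitz phase, and for every continuous phase avoiding $\Sigma$. Our first result is the following.

\begin{theorem}\label{T1}
Let $n\geq3$ and let $g\in C^0(\R^n)$ satisfy \eqref{g} with $\beta>2$. For any $A\in\Sym$ with $F(A)=g(\infty)$, any $b\in\R^n$ and any $c\in\R$, there is a locally Lipschitz solution $u$ to \eqref{eq} in $\R^n$ such that, as $|x|\to\infty$,
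\begin{equation}\label{asy}
u-Q=O(k(|x|)),\qquad k(r):=\begin{cases}r^{2-\min\{\beta,n\}},&\text{if }\beta\neq n,\\ r^{2-n}\ln r,&\text{if }\beta=n.\end{cases}
\end{equation}
Moreover, the following hold for all $m\geq1$ and $0<\alpha<1$.
\begin{enumerate}[(i)]
\item If $g$ satisfies {\rm(O)}, then $u$ is the only solution with $u-Q\to0$ at infinity.
\item If $g=g(\infty)+O_m(|x|^{-\beta})$, then $u$ is $C^{m+1,\alpha}_{loc}$ outside a compact set and $u-Q=O_{m+1}(k(|x|))$.
\item If $|g|\geq\frac{(n-2)\pi}2$ and $g$ is locally Lipschitz, then $u\in C^{2,\alpha}_{loc}(\R^n)$. If also $g\in C^m(\R^n)$, then $u\in C^{m+1,\alpha}_{loc}(\R^n)$.
\end{enumerate}
\end{theorem}

Thus the theorem of \cite{LWB} holds with no condition on $A$ other than $F(A)=g(\infty)$, and it extends to all phases. Part (iii) follows directly from the regularity theorem of Chen--Zhou--Zhu \cite{CZZ}, which builds on Ding \cite{Ding}.

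The proof has three steps. We first solve the Dirichlet problem on balls. We then construct entire barriers. These are generalized symmetric in the sense of Bao--Li--Li \cite{BLL} near infinity, but with respect to $I+A^2$ rather than $A$. This is the quadratic form attached to the linearized operator, as in the expansion of Li--Li--Yuan \cite{LLY}. Finally, we pass to the limit by a Lipschitz estimate that needs no concavity.

\begin{remark}
Classical solutions cannot be expected in subcritical phase. Mooney--Savin \cite{MS} found a Lipschitz, non-$C^1$ solution with constant phase in a domain of $\R^3$, which is smooth off a compact subset. Gluing it to $Q$ by a cutoff function gives a smooth phase, constant near infinity, for which the unique solution in Theorem \ref{T1} is not $C^1$.
\end{remark}

Our second result shows that the Osgood condition is the exact threshold for uniqueness.

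\begin{theorem}\label{T2}
Let $n\geq3$, let $\omega$ be a modulus with $\int_0^1\mathrm dr/\omega(r)<\infty$, and let $Q$ be as above. There is a phase $g$ with $|g|<\frac{n\pi}2$, with $g=F(A)$ outside a compact set, and with $|g(x)-g(y)|\leq C\omega(|x-y|)$ in $\R^n$, for which \eqref{eq} has two different entire solutions satisfying $u-Q=O(|x|^{2-n})$.
\end{theorem}

Our third result covers all rates $\beta>0$ and includes dimension two. It also shows that Theorem \ref{T1} accounts for all solutions with a quadratic blow-down. For slowly converging data in the Monge--Amp\`ere equation, see Liu--Bao \cite{LB}. For $r\geq2$, let
\[
\Phi(r):=\begin{cases}r^{2-\beta},&\text{if }\beta<2,\\ \ln r,&\text{if }\min\{\beta,n\}=2\text{ and }\beta\neq n,\\ (\ln r)^2,&\text{if }\beta=n=2,\\ 1,&\text{if }\min\{\beta,n\}>2.\end{cases}
\]

\begin{theorem}\label{T3}
Let $n\geq2$, let $g\in C^0(\R^n)$ satisfy \eqref{g} with $\beta>0$, and let $F(A)=g(\infty)$. Then \eqref{eq} has a locally Lipschitz entire solution with
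\begin{equation}\label{sub}
u(x)-\frac12x^TAx=o(|x|^2)\quad\text{as }|x|\to\infty.
\end{equation}
For every entire solution satisfying \eqref{sub}, there is $b\in\R^n$ such that
\begin{equation}\label{slow}
u(x)-\frac12x^TAx-bx=\begin{cases}O(\Phi(|x|)),&\text{if }\beta\neq1,\\ O(|x|\ln|x|),&\text{if }\beta=1,\end{cases}
\end{equation}
and \eqref{asy} holds for some $c$ when $n\geq3$ and $\beta>2$. If $g$ satisfies {\rm(O)} and $g=g(\infty)+O_1(|x|^{-\beta})$, then any two such solutions differ by an affine function.
\end{theorem}

All three theorems rest on the next one, which answers the existence part of the problem in \cite{HL21} on uniformly convex domains. We call a bounded domain $\Omega$ \textit{uniformly convex} if, for some $R$, each point of $\partial\Omega$ lies on the boundary of a ball of radius $R$ containing $\Omega$.

\begin{theorem}\label{T4}
Let $n\geq2$, let $\Omega$ be uniformly convex, let $\varphi\in C^0(\partial\Omega)$, and let $g\in C^0(\overline\Omega)$ satisfy $|g|<\frac{n\pi}2$. Then \eqref{eq} has solutions $u^-\leq u^+$ in $C^0(\overline\Omega)$ with boundary value $\varphi$ and the following property. Every subsolution that is at most $\varphi$ on $\partial\Omega$ lies below $u^+$, and every supersolution that is at least $\varphi$ on $\partial\Omega$ lies above $u^-$. If $g$ satisfies {\rm(O)}, then $u^-=u^+$.
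\end{theorem}

The main new ingredient is Lemma \ref{L-gain}, which bounds from below the gap in phase between the two matrices obtained by doubling the variables. A convex penalty then gives comparison, and a concave penalty gives a modulus of continuity. Concave penalties go back to Ishii--Lions \cite{IL}. Li--Wei \cite{LW} used one to find the sharp height threshold for Lipschitz estimates when $n=3$ and the phase is constant. Our Lemma \ref{L-lip} holds for all $n$ and variable phases, but with a threshold that is not sharp. Some restriction on the height is necessary by Fan--Li--Wang \cite{FLW}.

Section \ref{S2} treats bounded domains and Section \ref{S3} the barriers. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Dirichlet problem on bounded domains}\label{S2}

We write $\|M\|$ for the operator norm. The function $F$ is smooth, odd and monotone on $\Sym$, and $F(M+tI)$ is strictly increasing in $t$. Differentiating $F(M)=\operatorname{Im}\tr\log(I+\mathrm iM)$ gives
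\begin{equation}\label{F}
\begin{gathered}
|F(M+N)-F(M)|\leq n\|N\|,\\
\big|F(M+N)-F(M)-\tr\big((I+M^2)^{-1}N\big)\big|\leq n\|N\|^2.
\end{gathered}
\end{equation}
The main result of this section is a comparison principle.

\begin{lemma}\label{L-comp}
Let $\Omega$ be bounded and open, and let $g\in C^0(\Omega)$. Let $u$ be a subsolution and $v$ a supersolution to \eqref{eq}, upper and lower semicontinuous on $\overline\Omega$ respectively, with $u\leq v$ on $\partial\Omega$. If $g$ satisfies {\rm(O)}, or if one of $u,v$ belongs to $C^2(\Omega)$, then $u\leq v$ in $\Omega$.
\end{lemma}

We begin with a matrix inequality. The rank-one formula in its proof is also used in \cite[Section 2]{BO}.

\begin{lemma}\label{L-gain}
Let $X,Y\in\Sym$, $|e|=1$ and $\kappa\in\R$ satisfy
\begin{equation}\label{XY}
(\xi+te)^TX(\xi+te)-\xi^TY\xi\leq\kappa t^2,\quad\forall~\xi\in\R^n,\ t\in\R.
\end{equation}
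Then $X\leq Y$, and the following hold.
\begin{enumerate}[(i)]
\item If $\kappa<0$, then $F(A+Y)-F(A+X)\geq\arctan\frac{4|\kappa|}{1+\|A\|^2}$ for every $A\in\Sym$.
\item If $\kappa\geq0$ and $|\lambda_i(X)|\geq1$ for all $i$, then $F(Y)-F(X)\geq\arctan\frac1{2\kappa+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $t=0$ gives $X\leq Y$. Taking $\xi=0$ gives $d:=\kappa-e^TXe\geq0$. By increasing $\kappa$ slightly and passing to the limit, we may assume $d>0$. Let $z:=Xe$, which is nonzero in both cases. By \eqref{XY}, $\xi^T(Y-X)\xi\geq2t\,z^T\xi-dt^2$. Maximizing in $t$, we get
\[
Y\geq X+d^{-1}zz^T.
\]
Take $A=0$ in case (ii), and set
\[
S:=A+X,\qquad y:=(I+S^2)^{-1}z,\qquad p:=y^TSz,\qquad q:=y^Tz=|y|^2+|Sy|^2>0.
\]
Since $\mathrm i(I+\mathrm iS)^{-1}=(S+\mathrm iI)(I+S^2)^{-1}$, we have
\[
\det\big(I+\mathrm i(S+tzz^T)\big)=\det(I+\mathrm iS)\,\big(1+t(p+\mathrm iq)\big).
\]
Now $F(M)$ is a continuous argument of $\det(I+\mathrm iM)$, and the last factor lies in the upper half plane for $t>0$. Hence $\vartheta:=F(S+d^{-1}zz^T)-F(S)$ lies in $(0,\pi)$ and $\cot\vartheta=(d+p)/q$. Also $F(A+Y)-F(A+X)\geq\vartheta$.

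From $z=Se-Ae$ and $S^2y=z-y$ we obtain $p=z^Te-y^Te-(Sy)^TAe$. With $a:=\sqrt{1+\|A\|^2}$, the Cauchy--Schwarz inequality gives
\[
d+p=\kappa-y^Te-(Sy)^TAe\leq\kappa+a\sqrt q,\qquad\text{so}\qquad\cot\vartheta\leq\frac\kappa q+\frac a{\sqrt q}.
\]
In case (i), the right side is at most $a^2/(4|\kappa|)$ for all $q>0$. In case (ii), $a=1$ and $q=e^TX^2(I+X^2)^{-1}e\geq\frac12$, so it is at most $2\kappa+2$.
\end{proof}

Inequality \eqref{XY} comes from the theorem of sums \cite[Theorem 3.2]{CIL}. Let $u$ be upper and $v$ lower semicontinuous. Suppose that
\[
u(x)-v(y)-\Gamma(|x-y|)
\]
has a local maximum at $(\hat x,\hat y)$, and that $\Gamma(|\cdot|)$ is $C^2$ near $\hat x-\hat y$, with Hessian $Z$ at that point. For every $\eta>0$, the theorem gives $X$ and $Y$, the matrix parts of elements of $\overline J^{2,+}u(\hat x)$ and $\overline J^{2,-}v(\hat y)$, such that
\[
\xi'^TX\xi'-\xi^TY\xi\leq(\xi'-\xi)^T(Z+2\eta Z^2)(\xi'-\xi),\quad\forall~\xi,\xi'\in\R^n.
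\]
Let $e$ be the direction of $\hat x-\hat y$, or any unit vector if $\hat x=\hat y$. Then $Ze=\Gamma''(|\hat x-\hat y|)e$. Thus \emph{for every $\kappa>\Gamma''(|\hat x-\hat y|)$ we may choose $X,Y$ satisfying \eqref{XY}}.

\begin{proof}[Proof of Lemma \ref{L-comp}]
Suppose that $u>v$ somewhere. For some small $\delta>0$, the function $u-v+\delta|x|^2$ attains its maximum at an interior point $x_0$. If $v\in C^2$, then $g(x_0)\leq F(D^2v(x_0)-2\delta I)<g(x_0)$, which is impossible. The case $u\in C^2$ is symmetric.

Now assume (O). Let $\tilde u:=u+\delta|x|^2-\frac\delta2|x-x_0|^2$, so that $x_0$ is the only maximum point of $\tilde u-v$. Choose a closed ball $B\subset\Omega$ centered at $x_0$. If $g(x_0)\in\Sigma$, take $B$ so small that $g$ has an Osgood modulus $\omega$ on $B$. Otherwise put $\omega(r):=r$. Define
\[
\Gamma_j(r):=\frac18\int_0^r\int_0^s\frac{\mathrm dt\,\mathrm ds}{\omega(t)+1/j}.
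\]
Then $\Gamma_j(|\cdot|)\in C^2(\R^n)$. By the Osgood condition, $\Gamma_j(r)\to\infty$ for each $r>0$.

Let $(x_j,y_j)$ maximize $\tilde u(x)-v(y)-\Gamma_j(|x-y|)$ on $B\times B$, and let $r_j:=|x_j-y_j|$. The maximum is at least $\tilde u(x_0)-v(x_0)$. Hence $\Gamma_j(r_j)$ is bounded and $r_j\to0$. By semicontinuity, every limit point of $x_j$ maximizes $\tilde u-v$, so $x_j,y_j\to x_0$. Put $s_j:=\omega(r_j)+1/j$, which tends to $0$. For large $j$ we obtain $X_j,Y_j$ satisfying \eqref{XY} with $\kappa=1/(4s_j)$, and
\[
g(x_j)\leq F(X_j-\delta I)<F(X_j)\leq F(Y_j)\leq g(y_j).
\]
Both ends converge to $g(x_0)$. Therefore $F(X_j)-F(X_j-\delta I)\to0$, which forces $|\lambda_i(X_j)|\to\infty$ for every $i$. It follows that $g(x_0)=\lim F(X_j)\in\Sigma$, so $\omega$ is a modulus of $g$ on $B$. By Lemma \ref{L-gain}(ii),
\[
s_j>\omega(r_j)\geq g(y_j)-g(x_j)\geq\arctan\frac{2s_j}{1+4s_j}=(2+o(1))s_j.
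\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Choose smooth $g_j<g$ converging uniformly to $g$ on $\overline\Omega$, with $|g_j|\leq\Theta<\frac{n\pi}2$.

We first solve the problem for $g_j$. For $\xi\in\partial\Omega$, take a unit vector $\nu$ with $\Omega\subset B_R(\xi+R\nu)$. Then
\[
q_\xi(x):=|x-\xi|^2-4R\,\nu^T(x-\xi)\leq-|x-\xi|^2\quad\text{on }\overline\Omega.
\]
Given $\epsilon>0$, there is $K_\epsilon$, independent of $\xi$ and $j$, such that $\varphi(\xi)-\epsilon+K_\epsilon q_\xi$ is a subsolution for $g_j$ lying below $\varphi$ on $\partial\Omega$, and $\varphi(\xi)+\epsilon-K_\epsilon q_\xi$ is a supersolution lying above $\varphi$ on $\partial\Omega$. With these barriers and Lemma \ref{L-comp}, Perron's method \cite[Section 4]{CIL} gives a solution $u_j\in C^0(\overline\Omega)$ with phase $g_j$ and boundary value $\varphi$. It satisfies
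\begin{equation}\label{bdry}
|u_j|\leq N,\qquad|u_j(x)-\varphi(\xi)|\leq\epsilon+C_\epsilon|x-\xi|\quad\text{for }x\in\overline\Omega,\ \xi\in\partial\Omega,
\end{equation}
with $N$ and $C_\epsilon$ independent of $j$.

Next we prove equicontinuity. Choose $r_0\in(0,1]$ such that $|g_j(x)-g_j(y)|\leq1$ for all $j$ when $|x-y|\leq r_0$. Let $L:=C_\epsilon+2N/r_0+1$ and consider
\[
\Psi(x,y):=u_j(x)-u_j(y)-L|x-y|+|x-y|^2-\epsilon,\qquad x,y\in\overline\Omega,\quad|x-y|\leq r_0.
\]
By \eqref{bdry}, $\Psi\leq0$ if $x=y$, if $|x-y|=r_0$, or if one of the points lies on $\partial\Omega$. At a positive maximum we would therefore obtain \eqref{XY} with $\kappa=-1$. Lemma \ref{L-gain}(i) would give
\[
1<\arctan4\leq F(Y)-F(X)\leq g_j(y)-g_j(x)\leq1.
\]
Hence $\Psi\leq0$. As $\epsilon$ is arbitrary, the $u_j$ are equicontinuous.

A subsequence converges uniformly to a solution $u^+$ with phase $g$. A subsolution for $g$ is also a subsolution for $g_j$. If it is at most $\varphi$ on $\partial\Omega$, it lies below each $u_j$ by Lemma \ref{L-comp}, and so below $u^+$. Approximating $g$ from above gives $u^-$. Under (O), Lemma \ref{L-comp} gives $u^-=u^+$.
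\end{proof}

The same argument can be localized when the solution is close to a quadratic polynomial.

\begin{lemma}\label{L-lip}
Let $\|A\|\leq\Lambda$, $0<\epsilon\leq\epsilon_0:=\frac1{8n+2}$ and $0<r_0\leq1$. Let $g$ be continuous and let $w$ solve $F(A+D^2w)=g$ in $B_3$. Suppose that $|w|\leq\epsilon$, and that $|g(x)-g(y)|\leq\epsilon$ whenever $|x-y|\leq r_0$. Then
\[
|w(x)-w(y)|\leq C(n,\Lambda)\frac\epsilon{r_0}|x-y|,\quad\forall~x,y\in B_1.
\]
\end{lemma}

\begin{proof}
Let $K:=\frac12(4n+1)(1+\Lambda^2)$ and $\Gamma(r):=\epsilon\big((2/r_0+K)r-Kr^2\big)$. Then $\Gamma(r)\geq2\epsilon r/r_0$ on $[0,r_0]$. Fix $x_0\in B_1$ and consider
\[
\Psi(x,y):=w(x)-2\epsilon|x-x_0|^2-w(y)-\Gamma(|x-y|),\qquad|x-x_0|\leq1,\quad|x-y|\leq r_0.
\]
We have $\Psi\leq0$ if $x=y$, $|x-x_0|=1$ or $|x-y|=r_0$. At a positive maximum we would obtain \eqref{XY} with $\kappa=-K\epsilon$, together with $F(A+X+4\epsilon I)\geq g(x)$ and $F(A+Y)\leq g(y)$. By Lemma \ref{L-gain}(i) and \eqref{F},
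\[
\arctan\big(2(4n+1)\epsilon\big)\leq F(A+Y)-F(A+X)\leq(4n+1)\epsilon.
\]
This is impossible, since $\arctan t>t/2$ on $(0,1]$. So $\Psi(x_0,y)\leq0$, which proves the estimate for points at distance at most $r_0$. For other pairs it follows from $|w|\leq\epsilon$.
\end{proof}

\begin{corollary}\label{C-lim}
Let $g\in C^0(\R^n)$, and let $u_j$ solve \eqref{eq} in $B_{R_j}$, where $R_j\to\infty$. Suppose that $|u_j-\frac12x^TAx|\leq C(1+|x|)^{2-\gamma}$ with $C$ and $\gamma\in(0,2]$ independent of $j$. Then a subsequence converges locally uniformly to a locally Lipschitz entire solution.
\end{corollary}

\begin{proof}
Let $w_j:=u_j-\frac12x^TAx$ and fix a large $r$. For large $j$, the function $r^{-2}w_j(r\,\cdot)$ is bounded by $\epsilon_0$ in $B_3$, and its phase $g(r\,\cdot)$ is uniformly continuous there. By Lemma \ref{L-lip}, these $u_j$ are uniformly Lipschitz in $B_r$. A diagonal argument and the stability of viscosity solutions complete the proof.
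\end{proof}

\section{Construction of subsolution and supersolution}\label{S3}

In this section, $n\geq2$ and $g$ satisfies \eqref{g} with $\beta>0$. We may assume $\beta\leq n+1$, since lowering $\beta$ to $n+1$ changes neither $k$ nor $\Phi$. The main result is as follows.

\begin{lemma}\label{L-bar}
Let $\|M\|\leq\Lambda$ and $F(M)=g(\infty)$. There is $\phi\in C^2(\R^n)$ such that
\[
F(M-D^2\phi)\leq g\leq F(M+D^2\phi)\ \text{ in }\R^n,\qquad0\leq\phi\leq C\Phi(r)\ \text{ in }B_r,\quad\forall~r\geq2,
\]
where $C$ depends only on $n,\beta,g,\Lambda$. If $n\geq3$ and $\beta>2$, then $\phi$ has a finite limit at infinity, and $\phi_0:=\phi-\phi(\infty)$ satisfies $-Ck(|x|)\leq\phi_0\leq0$ for large $|x|$.
\end{lemma}

We first treat small perturbations of the phase. Let
\[
h(s):=(1+s)^{-\beta},\qquad V(s):=\int_0^1t^{n-1}h(st)\,\mathrm dt.
\]
Then $nV+sV'=h$ and $h\leq nV$, so $|sV'|\leq nV$. Moreover,
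\begin{equation}\label{V}
V(s)\leq\begin{cases}C(1+s)^{-\min\{\beta,n\}},&\text{if }\beta\neq n,\\ C(1+s)^{-n}\ln(2+s),&\text{if }\beta=n.\end{cases}
\end{equation}
Since $\beta<2n$, this implies $V^2\leq Ch$. With $T:=(I+M^2)^{1/2}$, define
\[
\phi_{\tau,R}(x):=\tau R^2\int_0^{|Tx|/R}sV(s)\,\mathrm ds,\qquad\tau>0,\quad R\geq1.
\]

\begin{lemma}\label{L-small}
There are $\tau_0,c_0,C>0$, depending only on $n,\beta,\Lambda$, such that for $\tau\leq\tau_0$,
\[
\|D^2\phi_{\tau,R}\|\leq C\tau\quad\text{and}\quad\pm\big(F(M\pm D^2\phi_{\tau,R})-F(M)\big)\geq c_0\tau\,h(|x|/R)\quad\text{in }\R^n.
\]
\end{lemma}

\begin{proof}
With $s=|Tx|/R$ and $e=Tx/|Tx|$, we have
\begin{equation}\label{hess}
D^2\phi_{\tau,R}=\tau\,T\big(V(s)I+sV'(s)ee^T\big)T,
\end{equation}
which extends continuously to $x=0$. Hence $\|D^2\phi_{\tau,R}\|\leq C\tau V(s)$ and $\tr(T^{-2}D^2\phi_{\tau,R})=\tau h(s)$. By \eqref{F}, the left side of the second inequality is at least $\tau h(s)-C\tau^2V(s)^2$. This is at least $\frac\tau2h(s)$ for small $\tau$. Finally, $h(s)\geq(1+\Lambda^2)^{-\beta/2}h(|x|/R)$.
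\end{proof}

Fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $\overline B_1$, and let $\chi_R(x):=\chi(x/R)$ for $R\geq1$. If $p$ is $C^2$ near $x$, with $|p(x)|\leq K(1+|x|)$ and $|Dp(x)|\leq K$, then the product rule gives
\begin{equation}\label{cut}
D^2(\chi_Rp)\geq\chi_RD^2p-\frac{CK}R\,\mathbf 1_{B_{2R}}I\quad\text{at }x.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L-bar}]
Let $\Theta:=\sup|g|<\frac{n\pi}2$. We take
\[
\phi:=\phi_{\tau_0,R}+\chi_Rp,\qquad p(x):=K\sqrt{1+|x|^2},
\]
and choose the constants in turn.

For $|x|\geq R_0$ and $R\geq R_0$, we have $h(|x|/R)\geq(2|x|/R_0)^{-\beta}$. By \eqref{g}, we can therefore fix $R_0\geq1$ such that
\[
|g(x)-g(\infty)|\leq\tfrac12c_0\tau_0h(|x|/R),\quad\forall~|x|\geq R_0,\ R\geq R_0.
\]
Since $D^2p\geq K(1+|x|^2)^{-3/2}I$, we can next fix $K$, independent of $R\geq R_0$, such that $D^2\phi\pm M\geq\tan(\Theta/n)I$ in $B_{R_0}$. This gives both differential inequalities in $B_{R_0}$.

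Outside $B_{R_0}$, Lemma \ref{L-small}, \eqref{cut}, \eqref{F} and the convexity of $p$ give
\[
\pm\big(F(M\pm D^2\phi)-g(\infty)\big)\geq c_0\tau_0h(|x|/R)-\frac{nCK}R\mathbf 1_{B_{2R}}.
\]
Choose $R\geq R_0$ with $nCK/R\leq\frac12c_0\tau_0h(2)$. The right side is then at least $|g-g(\infty)|$. The bounds on $\phi$ and $\phi_0$ follow by integrating \eqref{V}, because $\chi_Rp$ is nonnegative with compact support.
\end{proof}

\begin{corollary}\label{C-max}
Let $r\geq2$, and let $u\in C^0(\overline B_r)$ solve \eqref{eq} in $B_r$. If $P$ is a quadratic polynomial with $\|D^2P\|\leq\Lambda$ and $F(D^2P)=g(\infty)$, then
\[
\sup_{B_r}|u-P|\leq\sup_{\partial B_r}|u-P|+C\Phi(r).
\]
\end{corollary}

\begin{proof}
Take $\phi$ from Lemma \ref{L-bar} with $M=D^2P$. Use Lemma \ref{L-comp} to compare $u$ with the $C^2$ functions $P\pm\big(\phi-C\Phi(r)-\sup_{\partial B_r}|u-P|\big)$.
\end{proof}

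\section{Proof of Theorem \ref{T1}}\label{S4}

For the derivative estimates we need a small perturbation theorem with variable phase. Results of this type are due to Savin \cite{Sa}, and the iteration is that of Caffarelli \cite{Ca}. We give the proof because Section \ref{S6} needs a version in which the phase is not controlled near the origin. Write $\mathcal L_Mv:=\tr\big((I+M^2)^{-1}D^2v\big)$.

\begin{lemma}\label{L-lin}
Let $M_j\to M$ and $\epsilon_j\to0^+$. Let $v_j$, with $|v_j|\leq1$, solve
\[
F(M_j+\epsilon_jD^2v_j)=F(M_j)+\epsilon_jf_j
\]
in an open set $\Omega$, where the $f_j$ are continuous and tend to $0$ locally uniformly. Then a subsequence converges locally uniformly to a smooth solution of $\mathcal L_Mv=0$.
\end{lemma}

\begin{proof}
If $B_{3r}(x_0)\Subset\Omega$ and $j$ is large, Lemma \ref{L-lip} applies to $r^{-2}\epsilon_jv_j(x_0+r\,\cdot)$ with $\epsilon=r^{-2}\epsilon_j$ and $r_0=1$. So $v_j$ has Lipschitz constant at most $C/r$ in $B_r(x_0)$, and a subsequence converges locally uniformly. By \eqref{F}, the limit solves $\mathcal L_Mv=0$ in the viscosity sense. It is therefore smooth.
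\end{proof}

\begin{lemma}\label{L-flat}
There are $\mu,\delta\in(0,\frac14)$ and $C_1>0$, depending only on $n\geq2$ and $\Lambda$, with the following property. Let $u$ solve \eqref{eq} in $B_1$, and let $P$ be a quadratic polynomial with $\|D^2P\|\leq\Lambda$ and $|u-P|\leq\epsilon\leq\delta$ in $B_1$.
\begin{enumerate}[(i)]
\item If $|g-F(D^2P)|\leq\delta\epsilon$ in $B_1$, there is a quadratic polynomial $P'$ with
\[
F(D^2P')=F(D^2P),\qquad\|P'-P\|_{C^2(B_1)}\leq C_1\epsilon,\qquad|u-P'|\leq\mu^{5/2}\epsilon\ \text{ on }\overline B_\mu.
\]
\item If the bound on $g$ holds only in $B_1\setminus B_\delta$, the same is true with $\partial B_\mu$ in place of $\overline B_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\|M\|\leq\Lambda$, and that $\mathcal L_Mv=0$ and $|v|\leq1$ in $B_1$. The second order Taylor polynomial $p$ of $v$ at $0$ satisfies $\mathcal L_Mp=0$, $\|p\|_{C^2(B_1)}\leq C$, and $|v-p|\leq C|x|^3$ in $B_{1/2}$, where $C=C(n,\Lambda)$. Fix $\mu<\frac14$ with $C\mu^3\leq\frac12\mu^{5/2}$, and let $C_1:=C+1$.

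If no $\delta$ works, there are counterexamples $u_j,P_j,\epsilon_j$ with $\delta_j\to0$ and $D^2P_j\to M$. By Lemma \ref{L-lin}, a subsequence of $(u_j-P_j)/\epsilon_j$ converges locally uniformly to a solution of $\mathcal L_Mv=0$ with $|v|\leq1$. The convergence holds in $B_1$ in case (i) and in $B_1\setminus\{0\}$ in case (ii). In case (ii) the singularity is removable, since $v$ is bounded and $n\geq2$. Let $p$ be as above. By \eqref{F} and $\mathcal L_Mp=0$, there are $t_j=o(\epsilon_j)$ such that $P_j':=P_j+\epsilon_jp+t_j|x|^2$ satisfies $F(D^2P_j')=F(D^2P_j)$. For large $j$, this polynomial has all the required properties, a contradiction.
\end{proof}

\begin{corollary}\label{C-reg}
Let $m\geq1$ and $0<\alpha<1$, and let $w$ solve $F(A+D^2w)=F(A)+f$ in $B_2$. There is $\epsilon_1=\epsilon_1(n,A)>0$ such that if $\epsilon:=\|w\|_{L^\infty(B_2)}+\|f\|_{C^m(B_2)}\leq\epsilon_1$, then
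\[
\|w\|_{C^{m+1,\alpha}(B_{1/2})}\leq C(n,A,m,\alpha)\,\epsilon.
\]
\end{corollary}

\begin{proof}
Let $u:=\frac12x^TAx+w$, $g:=F(A)+f$ and $\Lambda:=\|A\|+1$. Fix $x_0\in B_1$. Choose $P_0=\frac12x^TAx+t|x|^2$ with $|t|\leq C\epsilon$ and $F(D^2P_0)=g(x_0)$. With $\eta:=C\epsilon/\delta$ for a suitable $C$, we have $|u-P_0|\leq\eta$ and $|g-g(x_0)|\leq\delta\eta|x-x_0|$ in $B_1(x_0)$.

Apply Lemma \ref{L-flat}(i) successively to $\mu^{-2j}u(x_0+\mu^j\,\cdot)$, with $\mu^{j/2}\eta$ in place of $\epsilon$. We obtain polynomials $P_j$ with
\[
|u-P_j|\leq\mu^{5j/2}\eta\ \text{ in }B_{\mu^j}(x_0),\qquad\|D^2P_{j+1}-D^2P_j\|\leq C_1\mu^{j/2}\eta.
\]
The condition $\|D^2P_j\|\leq\Lambda$ is preserved if $\epsilon_1$ is small. The $P_j$ converge to a polynomial $P_{x_0}$ with $|u-P_{x_0}|\leq C\epsilon|x-x_0|^{5/2}$. Hence $\|w\|_{C^{2,1/2}(B_{3/4})}\leq C\epsilon$.

Difference quotients of $w$ now solve uniformly elliptic linear equations with H\"older coefficients, and the right sides are the difference quotients of $f$. The $W^{2,p}$ estimates settle the case $m=1$, and the Schauder estimates settle $m\geq2$; see \cite[Chapters 6 and 9]{GT}.
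\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
After subtracting an affine function, we may assume $b=0$ and $c=0$. Let $u_r^\pm$ be the solutions of Theorem \ref{T4} in $B_r$ with boundary value $Q$. Take $\phi_0$ from Lemma \ref{L-bar} with $M=A$. For large $r$ we have $\phi_0\leq0$ on $\partial B_r$. Since $\phi_0\in C^2$, Lemma \ref{L-comp} gives
\[
Q+\phi_0\leq u_r^\pm\leq Q-\phi_0\quad\text{in }B_r.
\]
By Corollary \ref{C-lim}, along some sequence $r\to\infty$ the functions $u_r^\pm$ converge to locally Lipschitz entire solutions $u^\pm$. Both satisfy \eqref{asy}. Let $u$ be either of them.

If $\tilde u$ is another solution with $\tilde u-Q\to0$ and (O) holds, Lemma \ref{L-comp} gives $\sup_{B_r}|u-\tilde u|\leq\sup_{\partial B_r}|u-\tilde u|\to0$. This proves (i).

For (ii), let $r=|x|$ be large and apply Corollary \ref{C-reg} to $y\mapsto(r/4)^{-2}(u-Q)(x+ry/4)$. Here $\epsilon\leq C(r^{-2}k(r)+r^{-\beta})\leq Cr^{-2}k(r)$, and scaling back gives the claim.

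For (iii), $g$ does not change sign, so we may assume $g\geq\frac{(n-2)\pi}2$ after replacing $u$ by $-u$ if necessary. By \cite[Corollary 1.3]{CZZ}, when $n\geq3$, every continuous viscosity solution with a locally Lipschitz phase in $[\frac{(n-2)\pi}2,\frac{n\pi}2)$ belongs to $C^{2,\alpha}_{loc}$ for all $\alpha\in(0,1)$. Higher regularity follows from the Schauder estimates.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

In this section, we construct a phase for which the solutions $u^\pm$ of Section \ref{S4} differ at the origin. Near the origin we use Brustad's model \cite{Br}, adapted to the modulus $\omega$. The work lies in joining it to $Q$. As in \cite{Br,BO}, test functions at corners are handled by eigenvalue interlacing: if $M'$ is a principal submatrix of $M$ of order $n-j$, and $F(M')$ is the sum of the arctangents of its eigenvalues, then
\begin{equation}\label{inter}
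|F(M)-F(M')|\leq\frac{j\pi}2.
\end{equation}

We may assume $A=\mathrm{diag}(a_1,\dots,a_n)$, $b=0$ and $c=0$. For $\rho\in(0,1)$, let $\psi$ be the even convex $C^1$ function with
\[
\psi(0)=0,\qquad\psi''(t)=\Big(\frac1{\omega(|t|)}-\frac1{\omega(\rho)}\Big)^+\quad\text{for }t\neq0.
\]
Then $|\psi'|\leq\epsilon:=\int_0^\rho\mathrm dr/\omega(r)$, and $\epsilon\to0$ as $\rho\to0$. Also $\psi(t)/t^2\to\infty$ as $t\to0$, so no $C^2$ function touches $\psi$ from above at $0$. With the convention $\psi''(0)=+\infty$, define
\begin{align*}
g_0(x)&:=\arctan\big(a_1-\psi''(x_1)\big)+\sum_{i\geq2}\arctan\big(a_i-1+\psi''(x_i)\big),\\
g_1(x)&:=\arctan a_1+\sum_{i\geq2}\arctan\big(a_i+\psi''(x_i)\big),\\
g&:=\chi g_0+(\chi_\ell-\chi)g_1+(1-\chi_\ell)F(A),
\end{align*}
where $\ell\geq2$ will be chosen below.

Each nonconstant term of $g_0$ and $g_1$ is a Lipschitz function of $\min\{\omega(|x_i|),\omega(\rho)\}$. Since $\omega$ is concave, $g$ has modulus $C\omega$. The phase $g$ is a convex combination of $g_0$, $g_1$ and $F(A)$, so $|g|<\frac{n\pi}2$. From $g_0\leq g_1$ and $F(A)\leq g_1$ we obtain
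\begin{equation}\label{gp}
\begin{gathered}
g=g_0\text{ in }B_1,\qquad g\geq g_0\text{ in }B_\ell,\qquad g\leq g_1\text{ in }\R^n,\\
g\geq F(A)\text{ outside }B_2,\qquad g=F(A)\text{ outside }B_{2\ell}.
\end{gathered}
\end{equation}
Let $u_r^\pm$ be the solutions of Theorem \ref{T4} for this phase in $B_r$, with boundary value $Q$. We use Section \ref{S3} with $M=A$ and $\beta=n+1$.

\begin{lemma}\label{L-up}
There is $\ell\geq2$, depending only on $A$, such that $u_r^-(0)\leq\frac1{10}+\ell\epsilon$ for all $\rho\in(0,1)$ and all large $r$.
\end{lemma}

\begin{proof}
Let $\theta_0:=-\frac\pi2+\sum_{i\geq2}\arctan(a_i-1)$. By \eqref{gp}, $g\geq\underline g:=\chi_2\theta_0+(1-\chi_2)F(A)$, and $\underline g$ depends only on $A$. Take $\phi_0$ from Lemma \ref{L-bar} for $\underline g$. Then $Q-\phi_0$ is a $C^2$ supersolution for $g$, so $u_r^-\leq Q-\phi_0$ for large $r$. Fix $\ell\geq2$ with $|\phi_0|\leq\frac1{10}$ on $\partial B_\ell$, and set
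\[
\overline v:=Q+\frac1{10}+\ell\epsilon-\psi(x_1)+\sum_{i\geq2}\Big(\ell|x_i|-\frac12x_i^2\Big).
\]
Then $\overline v\geq Q+\frac1{10}\geq u_r^-$ on $\partial B_\ell$.

Suppose that a $C^2$ function $\zeta$ touches $\overline v$ from below at $x\in B_\ell$. Then $x_1\neq0$. Let $J:=\{i\geq2~|~x_i=0\}$. Restricting to the coordinates outside $J$ and using \eqref{inter}, we get
\[
F(D^2\zeta(x))\leq\frac{|J|\pi}2+\arctan\big(a_1-\psi''(x_1)\big)+\sum_{i\geq2,\ i\notin J}\arctan(a_i-1)\leq g_0(x)\leq g(x).
\]
So $\overline v$ is a supersolution in $B_\ell$. The function equal to $\min\{u_r^-,\overline v\}$ in $B_\ell$ and to $u_r^-$ elsewhere is then a supersolution in $B_r$. By the minimality of $u_r^-$, we conclude that $u_r^-(0)\leq\overline v(0)$.
\end{proof}

\begin{lemma}\label{L-low}
With this $\ell$, if $\rho$ is small enough, then $u_r^+(0)\geq\frac25-n\epsilon$ for all large $r$.
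\end{lemma}

\begin{proof}
By \eqref{hess} and $V(0)>0$, we can fix $R\geq2\ell$ such that $D^2\phi_{\tau,R}\geq0$ in $B_{2\ell}$ for all $\tau$. Then fix $\tau\leq\tau_0$ with $\phi_{\tau,R}(\infty)\leq\frac1{10}$. Let
\[
p(x):=\sum_{i\geq2}\psi(x_i),\qquad\underline u:=Q+\phi_{\tau,R}-\phi_{\tau,R}(\infty)+\chi_Rp.
\]
Then $\underline u\geq Q-\frac1{10}$ everywhere, and $\underline u\leq Q$ outside $B_{2R}$.

We check that $\underline u$ is a subsolution for small $\rho$. Let $\zeta\in C^2$ touch $\underline u$ from above at $x$. If $\chi_R(x)=0$, then $\zeta$ also touches $\underline u-\chi_Rp$ from above, and Lemma \ref{L-small} gives $F(D^2\zeta(x))\geq F(A)=g(x)$. If $\chi_R(x)>0$, then $x_i\neq0$ for all $i\geq2$, so $\underline u$ is $C^2$ near $x$. For $x\in B_{2\ell}$ we have
\[
F(D^2\underline u)\geq F(A+D^2p)=g_1\geq g.
\]
For $x\in B_{2R}\setminus B_{2\ell}$, Lemma \ref{L-small}, \eqref{cut} and \eqref{F} give
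\[
F(D^2\underline u)\geq F(A)+c_0\tau h(2)-C\epsilon\geq F(A)=g
\]
once $\rho$ is small. By the maximality of $u_r^+$, it follows that $u_r^+\geq Q-\frac1{10}$ in $B_r$ for $r>2R$.

Now set
\[
\underline v:=Q+\frac25-n\epsilon-|x_1|+\sum_{i\geq2}\Big(\psi(x_i)-\frac12x_i^2\Big).
\]
On $\partial B_1$ we have $\sum_{i\geq2}x_i^2=1-x_1^2$, and hence $\underline v\leq Q-\frac1{10}\leq u_r^+$. If $\zeta\in C^2$ touches $\underline v$ from above at $x\in B_1$, then $x_i\neq0$ for all $i\geq2$. When $x_1\neq0$, direct computation gives $F(D^2\zeta(x))\geq g_0(x)$. When $x_1=0$, the same inequality follows from \eqref{inter} with $j=1$. So $\underline v$ is a subsolution in $B_1$. Replacing $u_r^+$ by $\max\{u_r^+,\underline v\}$ in $B_1$ and using maximality again, we get $u_r^+(0)\geq\underline v(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\rho$ so small that Lemma \ref{L-low} holds and $(n+\ell)\epsilon\leq\frac15$. Then $u_r^+(0)-u_r^-(0)\geq\frac1{10}$ for all large $r$. The limits $u^\pm$ from the proof of Theorem \ref{T1} are therefore different. Both satisfy \eqref{asy} with $\beta=n+1$.
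\end{proof}

The same example shows that the Osgood condition in Theorem \ref{T4} is sharp when $n\geq3$.

\section{Proof of Theorem \ref{T3}}\label{S6}

When $\beta\leq2$ or $n=2$, the function $\phi$ of Lemma \ref{L-bar} is unbounded, so the barriers no longer trap the approximating solutions uniformly. We instead control the solutions modulo affine functions, passing from large balls to smaller ones. Let
\[
w:=u-\frac12x^TAx,\qquad E(r):=\inf_{l\text{ affine}}\ \sup_{B_r}|w-l|,\qquad\sigma(r):=\frac{\Phi(r)}{r^2},\qquad\gamma:=\frac12\min\{\beta,1\}.
\]
From the definition of $\Phi$,
\begin{equation}\label{sig}
r^{-\beta}\leq C\sigma(r),\qquad\sigma(r')\leq C(r/r')^\gamma\sigma(r),\qquad\forall~2\leq r\leq r'.
\end{equation}

\begin{lemma}\label{L-camp}
There are $\epsilon_2,C>0$ and $r_*\geq2$, depending only on $n,\beta,g,A$, with the following property. If $u$ solves \eqref{eq} in $B_R$ and $E(R)\leq\epsilon R^2$ with $\epsilon\leq\epsilon_2$, then
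\[
E(r)\leq C\big(\epsilon r^2+\Phi(r)\big),\quad\forall~r_*\leq r\leq R.
\]
\end{lemma}

\begin{proof}
Let $\Lambda:=\|A\|+1$, and take $\mu,\delta,C_1$ from Lemma \ref{L-flat}. Choose $N$ larger than the constant in Corollary \ref{C-max}, and so large that $|g(x)-g(\infty)|\leq\delta N\sigma(r)$ whenever $r\geq2$ and $|x|\geq\delta r$. Define
\[
r_j:=\mu^jR,\qquad\eta_0:=\epsilon+N\sigma(R),\qquad\eta_{j+1}:=\mu^{1/2}\eta_j+N\sigma(r_{j+1}).
\]
By \eqref{sig}, as long as $r_j\geq2$,
\[
\sum_{i\leq j}\eta_i\leq C\Big(\epsilon+\sum_{i\leq j}\sigma(r_i)\Big)\leq C\big(\epsilon+\sigma(r_j)\big).
\]
Choose $\epsilon_2$ and $r_*$ so that the right side is at most $\min\{\delta,1/C_1\}$ when $r_j\geq r_*$.

We claim that for $r_j\geq r_*$ there are quadratic polynomials $P_j$ with
\[
F(D^2P_j)=g(\infty),\qquad\|D^2P_j-A\|\leq C_1\sum_{i<j}\eta_i,\qquad|u-P_j|\leq\eta_jr_j^2\ \text{ in }B_{r_j}.
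\]
For $j=0$ this is the hypothesis. Given $P_j$, apply Lemma \ref{L-flat}(ii) to $r_j^{-2}u(r_j\,\cdot)$ with $\eta_j$ in place of $\epsilon$. This is allowed because $N\sigma(r_j)\leq\eta_j\leq\delta$. We obtain $P_{j+1}$ with the first two properties and with $|u-P_{j+1}|\leq\mu^{1/2}\eta_jr_{j+1}^2$ on $\partial B_{r_{j+1}}$. Corollary \ref{C-max} then gives the third property.

The claim yields $E(r_j)\leq C(\epsilon+\sigma(r_j))r_j^2$. The other radii follow from \eqref{sig} and the monotonicity of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We start with an observation. Suppose that $E(r)\leq C\Phi(r)$ for $r_*\leq r\leq R$. For $s_j:=2^jr_*\leq R$, let $b_j$ be the gradient of a best affine approximation to $w$ in $B_{s_j}$. Then
\begin{equation}\label{bj}
\sup_{B_{s_j}}|w(x)-w(0)-b_jx|\leq C\Phi(s_j),\qquad|b_j-b_{j-1}|\leq C\frac{\Phi(s_j)}{s_j}\quad(j\geq1).
\end{equation}
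Summing the second inequality gives
\begin{equation}\label{rough}
|w(x)-w(0)-b_0x|\leq C(1+|x|)^{2-\gamma}\quad\text{in }B_{R/2}.
\end{equation}

\emph{Existence.} Let $u_R$ be a solution from Theorem \ref{T4} in $B_R$ with boundary value $\frac12x^TAx$. By Corollary \ref{C-max}, $E(R)\leq C\sigma(R)R^2$. For large $R$, Lemma \ref{L-camp} and \eqref{sig} give $E(r)\leq C\Phi(r)$ for $r_*\leq r\leq R$, with $C$ independent of $R$. Subtract from $u_R$ the affine function in \eqref{rough}. Corollary \ref{C-lim} then provides a locally Lipschitz entire solution satisfying \eqref{sub}.

\emph{Asymptotic behavior.} Let $u$ be any entire solution satisfying \eqref{sub}. Letting $R\to\infty$ and $\epsilon\to0$ in Lemma \ref{L-camp}, we get $E(r)\leq C\Phi(r)$ for all $r\geq r_*$. So \eqref{bj} holds for all $j$. If $\beta<1$, then $|b_j|\leq Cs_j^{1-\beta}$. If $\beta=1$, then $|b_j|\leq C\ln s_j$. If $\beta>1$, then $b_j$ converges to some $b$, and $|b_j-b|\leq C\Phi(s_j)/s_j$. This proves \eqref{slow}.

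If $n\geq3$ and $\beta>2$, then $\tilde w:=w-bx$ is bounded, say by $N>0$. Apply Lemma \ref{L-lin} in $\R^n\setminus\{0\}$ to $\tilde w(j\,\cdot)/N$ with $\epsilon_j=Nj^{-2}$; here $f_j\to0$ because $\beta>2$. The limit is a bounded solution of $\mathcal L_Av=0$ in $\R^n\setminus\{0\}$, hence a constant. So there is $c$ with $\sup_{\partial B_j}|\tilde w-c|\to0$ along a subsequence. Comparison with the $C^2$ barriers in these balls gives $|\tilde w-c|\leq|\phi_0|$ in $\R^n$, which is \eqref{asy}.

\emph{Uniqueness.} Assume (O) and $g=g(\infty)+O_1(|x|^{-\beta})$. Let $u_1,u_2$ be entire solutions satisfying \eqref{sub}, and let $v:=u_1-u_2$. Rescaling Corollary \ref{C-reg} as in Section \ref{S4} shows that $u_1,u_2$ are $C^2$ outside a ball, with Hessians tending to $A$. Hence $v$ solves a linear equation $a^{ij}D_{ij}v=0$ there, with $(a^{ij})\to(I+A^2)^{-1}$ at infinity. For every affine $l$, the function $u_2+l$ is a solution, so Lemma \ref{L-comp} gives
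\begin{equation}\label{mp}
\sup_{B_r}|v-l|=\sup_{\partial B_r}|v-l|,\quad\forall~r>0.
\end{equation}
Let $e(r):=\inf_l\sup_{B_r}|v-l|$. We claim that for some $\nu\in(0,\frac12)$,
\begin{equation}\label{dec}
e(\nu r)\leq\nu^{2-\gamma/2}e(r)\quad\text{for all large }r.
\end{equation}
Suppose that \eqref{dec} fails along $R_j\to\infty$, and let $l_j$ attain $e(R_j)>0$. The functions $(v-l_j)(R_j\,\cdot)/e(R_j)$ are bounded by $1$ in $B_1$. By interior H\"older estimates, a subsequence converges locally uniformly in $B_1\setminus\{0\}$ to a solution of $\mathcal L_A\bar v=0$ with $|\bar v|\leq1$. It extends across the origin and differs from its linear Taylor polynomial by at most $C\nu^2$ on $\partial B_\nu$, where $C=C(n,A)$. By \eqref{mp}, $e(\nu R_j)\leq(C\nu^2+o(1))e(R_j)$. This is a contradiction if $\nu$ is chosen with $C\nu^{\gamma/2}<1$.

By \eqref{slow}, $e(r)=O(r^{2-\gamma})$. Iterating \eqref{dec}, we find for every large $r$ that
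\[
e(r)\leq\nu^{j(2-\gamma/2)}e(\nu^{-j}r)\leq C\nu^{j\gamma/2}r^{2-\gamma}\to0\quad\text{as }j\to\infty.
\]
Hence $v$ is affine.
\end{proof}

\end{document}
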